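# A short proof of the optimal fractional Hardy inequality on the discrete half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and de la Fuente-Fernández found a family of Hardy weights for $(-\Delta_{\mathbb N})^\sigma$, $0<\sigma\le 1$, and determined which of them are critical and which one is optimal. Štampach and Waclawek treated $1<\sigma<3/2$ by a separate argument. We give one short, self-contained proof for all $0<\sigma<3/2$. It uses no criticality theory, no cut-off estimates, and no formula or estimate for the matrix entries of $(-\Delta_{\mathbb N})^\sigma$.

## 1. Introduction

### The theorem

Let $\mathbb N=\{1,2,\dots\}$, and let $C_c$ be the space of finitely supported real sequences. Let $A=-\Delta_{\mathbb N}$, so that $Af(n)=2f(n)-f(n-1)-f(n+1)$ with $f(0)=0$. The sine transform
$$\hat f(\theta)=\sum_n f(n)\sin n\theta$$
is unitary from $\ell^2(\mathbb N)$ onto $L^2((0,\pi),\mu)$, where $d\mu=\frac2\pi d\theta$. It turns $A$ into multiplication by $\lambda(\theta)=4\sin^2(\theta/2)$. Fix $\sigma\in(0,3/2)$ and put
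$$E(f)=\langle f,A^\sigma f\rangle=\int\lambda^\sigma\hat f^{\,2}\,d\mu .$$

We use the following standard notions.

- A nonzero sequence $W\ge0$ is a *Hardy weight* if $E(f)\ge\sum Wf^2$ for all $f\in C_c$.
- A Hardy weight $W$ is *critical* if the only Hardy weight $V\ge W$ is $W$ itself.
- An *(Agmon) ground state* is a nonzero pointwise limit of nonnegative $f_j\in C_c$ with $E(f_j)-\sum Wf_j^2\to0$.
- A critical weight is *optimal* if it is also *null-critical*, meaning that its ground state $u$ satisfies $\sum Wu^2=\infty$.

Set $\alpha_*=\frac{3+2\sigma}4\in(\sigma,\frac32)$ and
$$
W_\alpha(n)=4^\sigma\frac{\Gamma(\frac32-\alpha+\sigma)\Gamma(\alpha)}{\Gamma(\alpha-\sigma)\Gamma(\frac32-\alpha)}\,
\frac{\Gamma(n+\alpha-\sigma-1)\Gamma(n-\alpha+2)}{\Gamma(n-\alpha+\sigma+2)\Gamma(n+\alpha-1)}. \tag{1}
$$

**Theorem.** *Let $0<\sigma<\alpha<3/2$.*

**(a)** *$W_\alpha$ is a Hardy weight.*

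**(b)** *If $\alpha>\alpha_*$, then $W_\alpha$ is not critical. In fact $W_\alpha(n)<W_{2\alpha_*-\alpha}(n)$ for every $n$.*

**(c)** *If $\alpha\le\alpha_*$, then $W_\alpha$ is critical. Its ground states are the positive multiples of $n\Gamma(n+\alpha-1)/\Gamma(n+2-\alpha)$. It is optimal if and only if $\alpha=\alpha_*$.*

For $\sigma\le1$ this gives Theorem 1.1 of Das and de la Fuente-Fernández [DF], whose weight $W_\sigma^{\rm op}$ is $W_{\alpha_*}$. Their stated range $\sigma<\alpha<1+\sigma$ formally also allows $3/2\le\alpha<1+\sigma\le 2$. There $1/\Gamma(\frac32-\alpha)\le0$, while all other factors in (1) are positive. Hence $W_\alpha\le0<W_{\alpha_*}$, and $W_\alpha$ is not a critical Hardy weight, as their theorem asserts.

### Earlier proofs

Gerhat, Krejčiřík and Štampach [GKS] showed that Hardy weights for $A^\sigma$, $\sigma>0$, exist exactly when $\sigma<3/2$.

The proof in [DF] follows the work of Ciaurri–Roncal [CR] and Keller–Nietschmann [KN] on $\mathbb Z$. It uses the explicit entries of $A^\sigma$ to identify it as a graph Laplacian, which forces $\sigma\le1$. It applies $A^\sigma$ to Riesz potentials with the help of Green kernel estimates from [GKS], and then uses the criticality theory of [KPP]. Criticality comes from a logarithmic cut-off when $\sigma<1$, and from a Liouville comparison with a known optimal weight when $\sigma=1$. Non-criticality is proved by contradiction, through optimality near infinity.

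Štampach and Waclawek [ŠW] extended the result to $1<\sigma<3/2$. They factor $A^\sigma$ through a fractional Neumann Laplacian, extend the factorisation beyond $\ell^2$ by kernel asymptotics, and combine two ground state representations. In place of null-criticality they prove non-attainability in $\ell^2$ and optimality near infinity.

Hake, Keller and Pogorzelski proved analogous results for $\sigma\le1$ on $\mathbb Z^d$ [HKP1] and on graphs with volume and heat kernel bounds [HKP2]. They avoid cut-offs by letting the parameter increase to the threshold. Their argument rests on a potential-theoretic characterisation of positive criticality in the extended Dirichlet space, together with Riesz kernel asymptotics.

### What is new

The contribution is the proof, which makes three simplifications.

1. **One binomial series replaces the kernel estimates and the potential theory.** Expanding $A^{-s}$ in powers of the nonnegative matrix $I-A/4$ gives positivity and the composition law of the Riesz kernels. Its partial sums are the finitely supported test functions, and their energy is bounded in one line.
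2. **One identity proves the inequality for every $\sigma$.** Identity (7) writes the Hardy deficit as a sum of squares. It also gives uniqueness of the ground state.
3. **Non-criticality is a pointwise inequality.** Reflecting $\alpha$ about $\alpha_*$ produces a strictly larger Hardy weight.

The cases $\sigma<1$, $\sigma=1$ and $\sigma>1$ are not distinguished. In particular, we obtain null-criticality in the ground state sense also for $\sigma>1$.

Several ideas are borrowed. Quotients of Riesz potentials are used as weights in [FLS, CR, KN, DF]. Working with the positive kernel of the inverse is classical in the continuum [H], and (7) is Schur's test with the remainders kept. Approaching $\alpha_*$ from below is the idea of [HKP1]. The monotonicity of the leading constant in (1) is also used in [DF, HKP1].

Besides Parseval's identity and the convergence theorems of integration, we need only three textbook facts about $\Gamma$ [DLMF, §§5.7, 5.11, 5.12]: the Beta integral, the series for $\Gamma'/\Gamma$, and $\Gamma(n+a)/\Gamma(n+b)\sim n^{a-b}$. Sections 2 and 3 contain the whole proof.

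## 2. Two lemmas

For $0<s<3/2$ define the symmetric matrix $G_s$, which is the kernel of $A^{-s}$, and its first column:
$$G_s(m,n)=\int\lambda^{-s}\sin m\theta\,\sin n\theta\,d\mu,\qquad u_s(n)=G_s(n,1).$$
The integral converges absolutely, since the integrand is $O(\theta^{2-2s})$ at $0$.

The matrix $P=I-A/4$ has $\frac12$ on the diagonal, $\frac14$ next to it, and $0$ elsewhere. Its symbol is $p=1-\lambda/4\in(0,1)$. The binomial series and dominated convergence give
$$
\lambda^{-s}=\sum_{k\ge0}a_k(s)p^k,\qquad G_s=\sum_{k\ge0}a_k(s)P^k\quad\text{entrywise}, \tag{2}
$$
where $a_k(s)=4^{-s}s(s+1)\cdots(s+k-1)/k!>0$.

**Lemma 1.** *All entries of $G_s$ are positive, and $G_sG_t=G_{s+t}$ whenever $s,t>0$ and $s+t<3/2$. Moreover,*
$$
u_s(n)=\frac{4^{1-s}\,\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)}\cdot\frac{n\,\Gamma(n+s-1)}{\Gamma(n+2-s)}. \tag{3}
$$

*Proof.* Positivity follows from (2), because $P^{|m-n|}(m,n)>0$. All terms in (2) are nonnegative, so the series for $G_s$ and $G_t$ may be multiplied and rearranged. The result is $G_{s+t}$, since $\lambda^{-s}\lambda^{-t}=\lambda^{-s-t}$ gives $\sum_{j+k=l}a_j(s)a_k(t)=a_l(s+t)$.

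For $n=1$, formula (3) is the Beta integral
$$u_s(1)=\frac2\pi\,4^{1-s}\int_0^\pi\sin^{2-2s}\tfrac\theta2\,\cos^2\tfrac\theta2\,d\theta=\frac2\pi\,4^{1-s}B\big(\tfrac32-s,\tfrac32\big).$$
To pass from $n$ to $n+1$, put $T=\frac{\sin n\theta}{n}+\frac{\sin(n+1)\theta}{n+1}$. We have $\lambda'=2\sin\theta$ and
$$\lambda T'=8\sin^2\tfrac\theta2\,\cos\tfrac\theta2\,\cos\big((n+\tfrac12)\theta\big)=2\sin\theta\,\big(\sin(n+1)\theta-\sin n\theta\big).$$
Therefore
$$(\lambda^{1-s}T)'=2\lambda^{-s}\sin\theta\left(\frac{n+2-s}{n+1}\sin(n+1)\theta-\frac{n+s-1}{n}\sin n\theta\right).$$
The function $\lambda^{1-s}T$ vanishes at $\pi$ and is $O(\theta^{3-2s})$ at $0$. Integrating over $(0,\pi)$ gives
$$\frac{n+2-s}{n+1}\,u_s(n+1)=\frac{n+s-1}{n}\,u_s(n),$$
and (3) follows by induction. ∎

For $\sigma<\alpha<3/2$, formulas (1) and (3) show that
$$
W_\alpha=\frac{u_{\alpha-\sigma}}{u_\alpha}>0,\qquad W_\alpha(n)u_\alpha(n)^2\asymp n^{4\alpha-2\sigma-4}=n^{-1-4(\alpha_*-\alpha)}. \tag{4}
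$$

**Lemma 2.** *If $\alpha_*<\alpha<3/2$, then*
$$W_\alpha(n)<W_{2\alpha_*-\alpha}(n)\qquad(n\ge1). \tag{5}$$
*If $\sigma<\beta<\alpha\le\alpha_*$, then*
$$W_\beta(n)\le\Big(1+\frac\sigma{n-1}\Big)W_\alpha(n)\qquad(n\ge2). \tag{6}$$

*Proof.* Put $r(x)=\Gamma(x+\sigma)/\Gamma(x)$ for $x>0$. Then $W_\alpha(n)=4^\sigma C(\alpha)/D_n(\alpha)$, where
$$C(\alpha)=r(\alpha-\sigma)\,r(\tfrac32-\alpha),\qquad D_n(\alpha)=r(n-1+\alpha-\sigma)\,r(n+2-\alpha).$$
The logarithmic derivative
$$\frac{r'(x)}{r(x)}=\sum_{k\ge0}\frac{\sigma}{(x+k)(x+k+\sigma)}$$
is positive and strictly decreasing. So $r$ is increasing, and a product $r(a+\alpha)r(b-\alpha)$ is strictly increasing in $\alpha$ as long as $0<a+\alpha<b-\alpha$. Thus $C$ is strictly increasing on $(\sigma,\alpha_*]$, and $D_n$ is strictly increasing on all of $(\sigma,\frac32)$.

For (5), note that $\alpha'=2\alpha_*-\alpha=\frac32+\sigma-\alpha$ lies in $(\sigma,\alpha_*)$. Replacing $\alpha$ by $\alpha'$ swaps the two factors of $C$. Hence $C(\alpha')=C(\alpha)$, while $D_n(\alpha')<D_n(\alpha)$.

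For (6), use $C(\beta)\le C(\alpha)$, the monotonicity of $r$, and $0<\beta-\sigma<\alpha-\sigma<1$:
$$\frac{W_\beta(n)}{W_\alpha(n)}\le\frac{D_n(\alpha)}{D_n(\beta)}\le\frac{r(n-1+\alpha-\sigma)}{r(n-1+\beta-\sigma)}\le\frac{r(n)}{r(n-1)}=1+\frac{\sigma}{n-1}.\qquad∎$$

## 3. Proof of the theorem

Fix $\alpha\in(\sigma,\frac32)$ and write $Q(f)=E(f)-\sum W_\alpha f^2$.

**Step 1: the inequality.** Let $v=u_{\alpha-\sigma}$, so that $G_\sigma v=u_\alpha$ by Lemma 1. Given $f\in C_c$, put $\varphi=f/u_\alpha$ and $h=W_\alpha f=v\varphi$. Both are finitely supported. We claim that
$$
Q(f)=\int\big(\lambda^{\sigma/2}\hat f-\lambda^{-\sigma/2}\hat h\big)^2d\mu+\frac12\sum_{m,n}G_\sigma(m,n)\,v(m)v(n)\big(\varphi(m)-\varphi(n)\big)^2. \tag{7}
$$
Expand both squares. By Parseval's identity, the first term equals
$$E(f)-2\sum W_\alpha f^2+\langle h,G_\sigma h\rangle.$$
By symmetry of $G_\sigma$, the second equals
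$$\sum v\varphi^2\,G_\sigma v-\langle h,G_\sigma h\rangle=\sum W_\alpha f^2-\langle h,G_\sigma h\rangle .$$
Adding them gives (7). Since $G_\sigma$ and $v$ have positive entries, $Q(f)\ge0$. This proves (a). Part (b) follows from (a) and (5).

**Step 2: test functions.** From now on let $\alpha\le\alpha_*$. For $\sigma<\beta<\alpha$ put
$$f_{\beta,N}=\sum_{k=0}^N a_k(\beta)P^k\delta_1,\qquad \delta_1=(1,0,0,\dots).$$
These sequences are nonnegative and finitely supported. By (2) they increase pointwise to $u_\beta$, and $0\le\hat f_{\beta,N}\le\lambda^{-\beta}\sin\theta$. The inequality $\beta<\alpha_*$ says exactly that $2\beta-\sigma<3/2$. So Lemma 1 gives
$$E(f_{\beta,N})\le\int\lambda^{\sigma-2\beta}\sin^2\theta\,d\mu=G_{2\beta-\sigma}(1,1)=\sum u_{\beta-\sigma}u_\beta=\sum W_\beta u_\beta^2<\infty .$$
Applying monotone convergence to $\sum W_\alpha f_{\beta,N}^2$, we obtain
$$
\limsup_{N\to\infty}Q(f_{\beta,N})\le\varepsilon(\beta):=\sum_n\big(W_\beta(n)-W_\alpha(n)\big)_+\,u_\beta(n)^2 . \tag{8}
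$$

Now let $\beta\uparrow\alpha$. By (1) and (3), each term of $\varepsilon(\beta)$ tends to $0$. Since $0<\alpha-\beta<1$, we have $a_k(\beta)\le4a_k(\alpha)$, and hence $u_\beta\le4u_\alpha$. By (6) and (4), the term with index $n\ge2$ is therefore at most
$$\frac{16\sigma}{n-1}\,W_\alpha(n)u_\alpha(n)^2=O(n^{-2}).$$
This bound does not depend on $\beta$, so $\varepsilon(\beta)\to0$ by dominated convergence.

Take $\beta_j\uparrow\alpha$. By (8) we can choose $N_j$ so that $f_j=f_{\beta_j,N_j}$ satisfies $Q(f_j)\le\varepsilon(\beta_j)+1/j$ and $|f_j(n)-u_{\beta_j}(n)|\le1/j$ for $n\le j$. Then
$$0\le f_j\in C_c,\qquad f_j\to u_\alpha\ \text{pointwise},\qquad Q(f_j)\to0. \tag{9}$$

**Step 3: conclusion.** If $V\ge W_\alpha$ is a Hardy weight, then for every $n$,
$$0\le\big(V(n)-W_\alpha(n)\big)f_j(n)^2\le Q(f_j)\to0 .$$
Since $f_j(n)\to u_\alpha(n)>0$, we get $V=W_\alpha$. So $W_\alpha$ is critical.

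By (9), $u_\alpha$ is a ground state. Conversely, if $g_j\in C_c$ and $Q(g_j)\to0$, then (7) forces
$$\frac{g_j(m)}{u_\alpha(m)}-\frac{g_j(n)}{u_\alpha(n)}\to0\qquad\text{for all }m,n.$$
So every ground state is a positive multiple of $u_\alpha$. Finally, by (4), the series $\sum W_\alpha u_\alpha^2$ converges for $\alpha<\alpha_*$ and diverges for $\alpha=\alpha_*$. This proves (c). ∎

## 4. Complements

This section is not used above. It shows that the other formulations in [DF] and [ŠW] also follow in a few lines.

**The supersolution definition.** For $\sigma\le1$, [DF] defines $A^\sigma-V\ge0$ by the existence of a strictly positive supersolution. This is equivalent to the form inequality by [KPP, Theorem 4.2], but the theorem can be transferred without that result.

Write $(1-z)^\sigma=1-b(z)$. The power series $b$ has nonnegative coefficients, so $A^\sigma=4^\sigma(I-B)$, where $B=b(P)$ is symmetric with nonnegative entries. Substitute $P$ into
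$$(1-z)^{-\alpha}=(1-z)^{-(\alpha-\sigma)}+b(z)(1-z)^{-\alpha},$$
in which all coefficients are nonnegative. This gives $A^\sigma u_\alpha=u_{\alpha-\sigma}=W_\alpha u_\alpha$, with absolutely convergent sums. So $A^\sigma-W_\alpha$ has a positive solution for each $\alpha\in(\sigma,\frac32)$.

Conversely, suppose $g>0$ and $A^\sigma g\ge Vg$. The inequality
$$2f(m)f(n)\le f(m)^2\frac{g(n)}{g(m)}+f(n)^2\frac{g(m)}{g(n)}$$
gives $\langle f,Bf\rangle\le\sum f^2\,Bg/g$, and hence $E(f)\ge\sum Vf^2$ on $C_c$. The theorem therefore holds under either definition.

**Non-attainability in $\ell^2$.** The form $Q$ is continuous on $\ell^2$, because $A^\sigma$ and $W_\alpha$ are bounded. If $f\in\ell^2$ and $Q(f)=0$, then Step 3, applied to the truncations of $f$, shows that $f$ is a multiple of $u_\alpha\asymp n^{2\alpha-2}$. So $f=0$ whenever $\alpha\ge3/4$. This covers $\alpha=\alpha_*$, and every admissible $\alpha$ when $\sigma>1$.

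**Optimality near infinity.** The argument is the standard one, as in [KN, DF]. Let $\alpha=\alpha_*$, fix $M$, and put $g_j=f_j\mathbf 1_{\{n>M\}}$ with $f_j$ as in (9). Since $Q\ge0$,
$$Q(g_j)\le2Q(f_j)+2Q(f_j\mathbf 1_{\{n\le M\}}),$$
which is bounded in $j$. By Fatou's lemma, $\sum W_{\alpha_*}g_j^2\to\infty$. Hence $E(g_j)/\sum W_{\alpha_*}g_j^2\to1$. Thus no multiple $(1+\eta)W_{\alpha_*}$ with $\eta>0$ satisfies the Hardy inequality, even for sequences supported in $\{n>M\}$.

**The sharp constant.** This is stated for $\sigma<1$ in the revised arXiv version of [DF], and proved for all $\sigma<3/2$ in [ŠW]. From (1) and the convexity of $1/t$,
$$
\begin{aligned}
\log\frac{W_{\alpha_*}(n)}{W_{\alpha_*}(n+1)}
&=\int_{-\sigma/2}^{\sigma/2}\Big(\frac1{n-\frac14+t}+\frac1{n+\frac54+t}\Big)dt
\ge\frac\sigma{n-\frac14}+\frac\sigma{n+\frac54}\\
&>\frac\sigma n+\frac\sigma{n+1}>2\sigma\log\frac{n+1}n .
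\end{aligned}
$$
So $n^{2\sigma}W_{\alpha_*}(n)$ decreases to its limit
$$\gamma_\sigma=4^\sigma\,\Gamma\big(\tfrac{3+2\sigma}4\big)^2\big/\,\Gamma\big(\tfrac{3-2\sigma}4\big)^2 .$$
Hence $\gamma_\sigma n^{-2\sigma}$ is a Hardy weight, and optimality near infinity shows that $\gamma_\sigma$ cannot be increased.

## References

[CR] Ó. Ciaurri, L. Roncal, *Hardy's inequality for the fractional powers of a discrete Laplacian*, J. Anal. 26 (2018), 211–225.

[DF] U. Das, R. de la Fuente-Fernández, *An optimal fractional Hardy inequality on the discrete half-line*, Calc. Var. Partial Differential Equations (2026); arXiv:2507.06716.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 5.

[FLS] R. L. Frank, E. H. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008), 925–950.

[GKS] B. Gerhat, D. Krejčiřík, F. Štampach, *Criticality transition for positive powers of the discrete Laplacian on the half line*, arXiv:2307.09919.

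[H] I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.

[HKP1] P. Hake, M. Keller, F. Pogorzelski, *Optimal Hardy inequality for fractional Laplacians on the lattice*, arXiv:2601.00902.

[HKP2] P. Hake, M. Keller, F. Pogorzelski, *Positive criticality and optimal Hardy inequality for fractional Laplacians*, arXiv:2605.19423.

[KN] M. Keller, M. Nietschmann, *Optimal Hardy inequality for fractional Laplacians on the integers*, arXiv:2207.12097.

[KPP] M. Keller, Y. Pinchover, F. Pogorzelski, *Criticality theory for Schrödinger operators on graphs*, J. Spectr. Theory 10 (2020), 73–114.

[ŠW] F. Štampach, J. Waclawek, *Optimal Hardy weights for the fractional discrete Dirichlet Laplacian on the half-line*, arXiv:2610.31171.
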